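\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{0}}

\title{A short proof of the asymptotic sampling formula\\
for the coalescent with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the recombination rate $\rho$ is large, the sampling distribution of
the two-locus infinite-alleles model is close to a product of two Ewens
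sampling formulas. Jenkins and Song found the corrections of orders
$\rho^{-1}$ and $\rho^{-2}$. The first correction has since been rederived
by combinatorial, diffusion and coupling arguments. In this paper, we
obtain it from the product rule for differences and bound the remainder by
the maximum principle on a finite set. The whole proof takes about a page,
covers every sample configuration and does not assume that an expansion
exists. The same method gives the second-order term, with its closed-form
part written as four sums.
\end{abstract}

\section{Introduction}

The formula of \citet{ewens} gives the stationary probability of a sample
at one locus under the infinite-alleles model. For two loci, the sampling
probabilities solve a linear system due to \citet{golding} and studied by
\citet{EG}. The loci become independent as the population-scaled
recombination rate $\rho$ tends to infinity. \citet{JS10} expanded the
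solution about this limit in powers of $1/\rho$. They found the first-order
term in closed form, and reduced the second-order term to a closed-form
expression and a recursion. Their proof derives a recursion for each
coefficient, iterates it, and evaluates the resulting sums as moments of
hypergeometric subsamples. A separate induction handles samples in which no
gamete is observed at both loci.

Several other derivations are now available, mostly stated for
finite-alleles models. \citet{BS} treat any number of loci. They show that
the expansion exists because the sampling probability is rational in
$\rho$, and they find the first-order term by inclusion--exclusion.
\citet{JS12} rewrite the Wright--Fisher generator in terms of linkage
disequilibrium and obtain an algorithm for all orders. \citet{JFS} recover
the first-order term from a Gaussian diffusion limit, and again by coupling
the ancestral recombination graph to two independent coalescents and
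estimating the ways in which the coupling can fail. \citet{alberti} extends
the coupling to many loci.

The proof given here needs no diffusion, coupling or subsampling, and it
solves no recursion. We apply Golding's operator to the product of the two
Ewens formulas. The product rule returns the first-order term directly, as
a sum over pairs of gametes. A comparison function then shows that the
error is $O(\rho^{-2})$. This one estimate establishes the existence of the
expansion and identifies both of its coefficients.

The argument has the following antecedents. Cancelling the one-locus
recursions from the two-locus recursion is a step in both \citet{JS10} and
\citet{BS}, and our identity (\ref{Mq0}) is a factored form of that step. A
corresponding product appears in the second moments of linkage
disequilibrium in \citet[Table~1]{JS12}. \citet{JFS} identified the
coalescence of two gametes specified at both loci as the event responsible
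for the first-order term. Our tools are standard: the carr\'e du champ
identity for a jump process, perturbed test functions in the manner of
\citet{kurtz}, and the maximum principle. What we use of them is proved
below.

\subsection*{Main results}
For arbitrary mutation rates $\theta_A,\theta_B>0$ and an arbitrary sample,
we prove that the sampling probability satisfies
\[
q=FH+\frac1\rho\sum_{p}(F_p-F)(H_p-H)+O\Bigl(\frac1{\rho^2}\Bigr).
\]
Here $F$ and $H$ are the Ewens probabilities of the two marginal samples,
$p$ runs over the pairs of gametes specified at both loci, and $F_p$ and
$H_p$ are the Ewens probabilities after $p$ has been merged. This is
Theorem~3.1 of \citet{JS10} together with their Proposition~3.1. Its proof
occupies Sections~\ref{sec:first} and~\ref{sec:lemma}.

In Section~\ref{sec:second}, a second application of the product rule gives
their second-order result, Theorem~3.2. The Appendix matches our expression
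with theirs, in which a Kronecker delta needs correcting when some gametes
are specified at one locus only.

\section{Preliminaries}

We follow the notation of \citet{JS10} for configurations. We write
$(z)_m=z(z+1)\cdots(z+m-1)$, and $\be_i$ and $\be_{ij}$ for unit vectors and
matrices. Pairs and triples are unordered sets of distinct gametes. The
letters $p,p'$ always denote pairs, $t$ denotes a triple, and in subscripts
we shorten $\{u,v\}$ to $uv$.

\subsection{Ewens sampling formula for one locus}\label{sec:one}

An ordered sample of $m$ gametes at locus $A$, of which $x_i\ge0$ carry
allele $i$, has probability
\begin{equation}\label{esf}
q^A(\bx)=\frac{1}{(\theta_A)_m}\prod_{i:\,x_i>0}\theta_A\,(x_i-1)!
\end{equation}
[\citet{ewens}]. In particular, $q^A(\bz)=1$. We set $q^A=0$ at vectors
with a negative entry.

\begin{definition}[Merging and mutating]
Write $F=q^A(\bx)$. For a pair $p$, let $F_p=q^A(\bx-\be_i)$ if both
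members carry allele $i$, and $F_p=0$ if their alleles differ. For a gamete
$u$ with allele $i$, let $F_u^*=q^A(\bx-\be_i)$ if $x_i=1$, and $F_u^*=0$
otherwise.
\end{definition}

The usual one-locus recursion is then
\begin{equation}\label{one}
2\sum_p(F_p-F)+\theta_A\sum_u(F_u^*-F)=0.
\end{equation}
Indeed, by (\ref{esf}), allele $i$ contributes $x_i(m-1+\theta_A)F$ to
$2\sum_pF_p+\theta_A\sum_uF_u^*$. At locus $B$ we define $q^B$, $H$, $H_p$
and $H_u^*$ in the same way, using $\theta_B$.

\subsection{Golding's recursion for two loci}

Fix allele labels $1,\dots,K$ at $A$ and $1,\dots,L$ at $B$. A sample has
configuration $\bn=(\ba,\bb,\bc)$ if $a_i$ gametes are specified only at
$A$, with allele $i$; $b_j$ are specified only at $B$, with allele $j$; and
$c_{ij}$ carry both $i$ and $j$. The three totals are $a$, $b$ and $c$, and
the \emph{degree} is $d=a+b+2c$. The row and column sums of $\bc$ are
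$\bc_A=(c_{i\cdot})$ and $\bc_B=(c_{\cdot j})$.

Let $S_A$ and $S_B$ be the sets of gametes specified at $A$ and at $B$, and
put $S=S_A\cap S_B$, so that $|S|=c$. The symbols $F$ and $H$ refer to the
marginal samples on $S_A$ and $S_B$, whose configurations are
\[
\bx=\ba+\bc_A,\qquad \by=\bb+\bc_B.
\]

\begin{definition}[Moves]
Adjoin a state $\dagger$, at which every function of the configuration is
taken to be zero. A sample admits the following moves.
\begin{itemize}
\item \emph{Coalescence}, at rate $2$ for each pair. The two gametes are
replaced by one that carries all their alleles. If they carry different
alleles at some locus, the result is $\dagger$.
\item \emph{Mutation at $A$}, at rate $\theta_A$ for each $u\in S_A$. The
allele of $u$ at $A$ is erased, and $u$ is discarded if it has no allele
left. If another gamete carries that allele, the result is $\dagger$.
Mutation at $B$ is analogous, with rate $\theta_B$.
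\item \emph{Recombination}, at rate $\rho$ for each $u\in S$. The gamete
$u$ is split into one specified only at $A$ and one specified only at $B$.
\end{itemize}
\end{definition}

Let $r_e$ be the rate of a move $e$ and let $\bn^e$ be its result. Define
\[
Gf(\bn)=\sum_e r_e\,[f(\bn^e)-f(\bn)],\qquad G=M+\rho R,
\]
where $M$ collects the coalescences and mutations and $\rho R$ the
recombinations. Neither $M$ nor $R$ depends on $\rho$. Golding's recursion
[\citet{golding}, \citet{EG}] states that the probability $q(\bn)$ of an
ordered sample satisfies
\begin{equation}\label{golding}
Gq=0,\qquad q(\varnothing)=1,
\end{equation}
where $\varnothing$ is the empty sample.

Grouping the moves by their results turns (\ref{golding}) into equation
(2.5) of \citet{JS10}. For example, the coalescences leading to
$(\ba-\be_i,\bb,\bc)$, to $(\ba,\bb,\bc-\be_{ij})$ and to
$(\ba-\be_i,\bb-\be_j,\bc+\be_{ij})$ have total rates
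$a_i(a_i-1+2c_{i\cdot})$, $c_{ij}(c_{ij}-1)$ and $2a_ib_j$. In degree one,
(\ref{golding}) gives their boundary conditions
$q(\be_i,\bz,\bz)=q(\bz,\be_j,\bz)=1$. We use nothing else about the
two-locus model.

\section{The asymptotic sampling formula}

All remainders will be bounded by the following lemma. Put
$\theta=\min(\theta_A,\theta_B)$.

\begin{lemma}\label{lem}
Let $\varepsilon>0$ and $D\ge0$. If $f(\varnothing)=0$ and
$|Gf|\le\varepsilon\rho c$ at every configuration of degree at most $D$,
then $|f|\le\varepsilon(c+d^2/\theta)$ at every such configuration.
\end{lemma}

Write $\alpha_p=F_p-F$ for $p\subseteq S_A$, and $\beta_p=H_p-H$ for
$p\subseteq S_B$.

\begin{theorem}[Jenkins and Song]\label{thm:first}
For every configuration, $q=q_0+q_1/\rho+O(\rho^{-2})$ as $\rho\to\infty$,
where
\begin{equation}\label{q01}
q_0=FH=q^A(\bx)q^B(\by),\qquad q_1=\sum_{p\subseteq S}\alpha_p\beta_p.
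\end{equation}
Equivalently,
\begin{equation}\label{q1long}
\begin{split}
q_1={}&\binom c2q^A(\bx)q^B(\by)
-q^B(\by)\sum_i\binom{c_{i\cdot}}2q^A(\bx-\be_i)\\
&-q^A(\bx)\sum_j\binom{c_{\cdot j}}2q^B(\by-\be_j)
+\sum_{i,j}\binom{c_{ij}}2q^A(\bx-\be_i)q^B(\by-\be_j).
\end{split}
\end{equation}
\end{theorem}

The four terms of (\ref{q1long}) are the sums over $p\subseteq S$ of $FH$,
$-F_pH$, $-FH_p$ and $F_pH_p$. Theorem~\ref{thm:first} is proved in
Section~\ref{sec:first}, and Lemma~\ref{lem} in Section~\ref{sec:lemma}.
The rest of the present section concerns only the second-order term.

\begin{definition}[Higher differences]
In the marginal sample at $A$, let $F_t$ be the Ewens probability after
merging the triple $t$, and $F_{p,p'}$ the probability after merging each
of two disjoint pairs. Either is zero if different alleles would be merged.
Let $F_p^*=q^A(\bx-2\be_i)$ if $p$ is the set of all carriers of an allele
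$i$, and $F_p^*=0$ otherwise. With $p=\{u,v\}$, put
\begin{align*}
\alpha_u&=\sum_{s\in S_A\setminus\{u\}}\alpha_{us},\qquad
\alpha_t=F_t-F-\sum_{p'\subset t}\alpha_{p'},\qquad
\alpha_{p,p'}=F_{p,p'}-F_p-F_{p'}+F,\\
\tilde\alpha_p&=\sum_{s\in S_A\setminus p}\alpha_{uvs}
-\frac{\theta_A}2\,(F_p+F_p^*-F_u^*-F_v^*).
\end{align*}
The corresponding quantities at $B$ are written with $H$ and $\beta$.
\end{definition}

\begin{theorem}\label{thm:second}
For every configuration, $q=q_0+q_1/\rho+q_2/\rho^2+O(\rho^{-3})$, where
\[
q_2(\ba,\bb,\bc)=\tau(\ba+\bc_A,\bb+\bc_B)+\sigma(\ba,\bb,\bc)
\]
and
\begin{equation}\label{sigma}
\sigma=2\sum_{u\in S}\alpha_u\beta_u
+\sum_{p\subseteq S}(\tilde\alpha_p\beta_p+\alpha_p\tilde\beta_p-\alpha_p\beta_p)
+2\sum_{t\subseteq S}\alpha_t\beta_t
+\sum_{\{p,p'\}}\alpha_{p,p'}\beta_{p,p'}.
\end{equation}
The last sum is over unordered choices of two disjoint pairs in $S$. The
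function $\tau(\ba,\bb)=q_2(\ba,\bb,\bz)$ is determined by
$\tau(\bz,\bz)=0$ and
\begin{equation}\label{tau}
\begin{split}
&[a(a+\theta_A-1)+b(b+\theta_B-1)]\,\tau(\ba,\bb)\\
&\quad=\sum_i[a_i(a_i-1)+\theta_A\delta_{a_i,1}]\,\tau(\ba-\be_i,\bb)\\
&\qquad+\sum_j[b_j(b_j-1)+\theta_B\delta_{b_j,1}]\,\tau(\ba,\bb-\be_j)
+4U^A(\ba)U^B(\bb),
\end{split}
\end{equation}
where $U^A(\ba)=[a\theta_A-(\theta_A+a-1)\sum_i\delta_{a_i,1}]\,q^A(\ba)$
and $U^B$ is analogous.
\end{theorem}

The decomposition of $q_2$ and the recursion (\ref{tau}) are those of
\citet[Theorem~3.2]{JS10}. Their boundary conditions
$\tau(\be_i,\bz)=\tau(\bz,\be_j)=0$ are the degree-one cases of
(\ref{tau}). Theorem~\ref{thm:second} is proved in
Section~\ref{sec:second}.

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:first}}\label{sec:first}

Define $q_0$ and $q_1$ by (\ref{q01}). A recombination removes one gamete
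from $S$ and changes neither marginal sample. It therefore preserves $q_0$,
and it deletes from $q_1$ the terms whose pair contains that gamete. Each
pair has two members, so
\begin{equation}\label{Rq}
Rq_0=0,\qquad Rq_1=-2q_1.
\end{equation}

Now let $e$ be a coalescence or a mutation. Put $F^e=F_p$ if $e$ merges
$p\subseteq S_A$, put $F^e=F_u^*$ if $e$ mutates $u$ at $A$, and put
$F^e=F$ otherwise. Define $H^e$ likewise. Then $q_0(\bn^e)=F^eH^e$, also
when $\bn^e=\dagger$. Multiply the product rule
\begin{equation}\label{product}
F^eH^e-FH=(F^e-F)H+F(H^e-H)+(F^e-F)(H^e-H)
\end{equation}
by $r_e$ and sum over $e$. The first two terms on the right each sum to
zero, by (\ref{one}). The third vanishes unless $e$ acts on both marginal
samples, that is, unless it merges a pair in $S$. Hence
\begin{equation}\label{Mq0}
Mq_0=2\sum_{p\subseteq S}\alpha_p\beta_p=2q_1.
\end{equation}

By (\ref{golding}), (\ref{Rq}) and (\ref{Mq0}), the remainder
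$f=q-q_0-q_1/\rho$ satisfies
\[
Gf=-\frac{Mq_1}{\rho},\qquad f(\varnothing)=0.
\]
Since $q_1=0$ when $c\le1$, and a move raises $c$ by at most one, we have
$Mq_1=0$ when $c=0$. On the finitely many configurations of degree at most
$D$, it follows that $|Mq_1|\le Cc$ for some $C>0$ independent of $\rho$.
Lemma~\ref{lem} with $\varepsilon=C/\rho^2$ gives $f=O(\rho^{-2})$.\qed

\subsection{Proof of Lemma \ref{lem}}\label{sec:lemma}

Let $w=c+d^2/\theta$. Recombinations lower $c$ by one at total rate
$\rho c$, and the moves that raise $c$ do so by one at total rate
$2ab\le d^2/2$. No move raises $d$. Each of the $d$ mutations has rate at
least $\theta$ and lowers $d^2$ by at least $d$. Thus, for a nonempty
sample,
\[
Gw\le-\rho c+\tfrac12d^2-d^2<-\rho c.
\]
Consider $g=\varepsilon w\pm f$ on the finite set consisting of $\dagger$
and the configurations of degree at most $D$. No move leaves this set, so
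$Gg\ge0$ at any configuration where $g$ attains its minimum. But $Gg<0$ at
every nonempty configuration in the set. The minimum is therefore attained
at $\varnothing$ or $\dagger$, where $g=0$. Hence
$|f|\le\varepsilon w$.\qed

\subsection{Proof of Theorem \ref{thm:second}}\label{sec:second}

Define $q_2$ as in the statement; (\ref{tau}) determines $\tau$ by
induction on $a+b$. We shall show that
\begin{equation}\label{goal}
Mq_2=0\ \text{ when }c=0,\qquad\text{and}\qquad Mq_1+Rq_2=0.
\end{equation}
Then $f=q-q_0-q_1/\rho-q_2/\rho^2$ has $f(\varnothing)=0$ and
$Gf=-Mq_2/\rho^2$, and Lemma~\ref{lem} gives $f=O(\rho^{-3})$ as before.

If $c=0$, only the coalescence of some $u\in S_A$ with some $v\in S_B$ can
make $\sigma$ nonzero, and it gives the value $2\alpha_u\beta_v$. So
$M\sigma=4\sum_u\alpha_u\sum_v\beta_v$. By (\ref{one}) and (\ref{esf}),
\[
\sum_u\alpha_u=2\sum_p\alpha_p=\theta_A\sum_u(F-F_u^*)=U^A(\ba).
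\]
The first assertion of (\ref{goal}) is therefore exactly (\ref{tau}).

For the second, call the four terms of (\ref{sigma})
$\sigma_1,\dots,\sigma_4$. A summand of $\sigma_k$ is indexed by $k$
members of $S$ and otherwise depends only on the marginal samples. As in
(\ref{Rq}), $R\sigma_k=-k\sigma_k$, and $R$ annihilates $\tau(\bx,\by)$. It
remains to prove that
\begin{equation}\label{Mq1}
Mq_1=\sigma_1+2\sigma_2+3\sigma_3+4\sigma_4.
\end{equation}

For $p\subseteq S$ and a coalescence or mutation $e$, follow the two
members of $p$ through $e$ in the marginal sample at $A$, and let
$\alpha_p^e$ be the new value of $\alpha_p$. Set $\alpha_p^e=0$ if they
merge with each other, if either mutates at $A$, or if the alleles at $A$
force the result $\dagger$. Define $\beta_p^e$ likewise. Then
$q_1(\bn^e)=\sum_{p\subseteq S}\alpha_p^e\beta_p^e$, with two exceptions.
\begin{itemize}
\item If $e$ merges $u,v\in S$, then for every other $z\in S$ the pairs
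$\{u,z\}$ and $\{v,z\}$ become one. Its term
$(F_{uvz}-F_{uv})(H_{uvz}-H_{uv})$ has been counted twice.
\item If $e$ merges $s\in S_A\setminus S$ with $s'\in S_B\setminus S$, then
$S$ gains a member, and $\sum_{z\in S}\alpha_{zs}\beta_{zs'}$ must be added.
\end{itemize}
Put $\dot\alpha_p=\sum_er_e(\alpha_p^e-\alpha_p)$, and define $\dot\beta_p$
similarly. The product rule for $\alpha_p\beta_p$, with these two
corrections, gives
\begin{equation}\label{expand}
\begin{split}
Mq_1={}&\sum_{p\subseteq S}(\dot\alpha_p\beta_p+\alpha_p\dot\beta_p)
+2\sum_{p\subseteq S}\sum_{p'\subseteq S}
(\alpha_p^{p'}-\alpha_p)(\beta_p^{p'}-\beta_p)\\
&-2\sum_{t\subseteq S}\sum_{p\subset t}(F_t-F_p)(H_t-H_p)\\
&+2\sum_{z\in S}\Bigl(\alpha_z-\sum_{u\in S\setminus\{z\}}\alpha_{zu}\Bigr)
\Bigl(\beta_z-\sum_{v\in S\setminus\{z\}}\beta_{zv}\Bigr),
\end{split}
\end{equation}
where the superscript $p'$ denotes the coalescence of $p'$. Multiply out
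the last line, and sort all terms by the number of distinct members of $S$
that index them.

\medskip\noindent\emph{One or four members.}
The terms $2\alpha_z\beta_z$ give $\sigma_1$. For disjoint pairs,
$\alpha_p^{p'}-\alpha_p=\alpha_{p,p'}$, and both orders of $p,p'$ occur.
These terms give $4\sigma_4$.

\medskip\noindent\emph{Two members.}
Fix $p=\{u,v\}$, and let $s$ range over $S_A\setminus p$. The mutations of
$u$ and $v$ at $A$ contribute $-2\theta_A\alpha_p$ to $\dot\alpha_p$. For
the other moves, treat the two terms of $\alpha_p=F_p-F$ separately. By
(\ref{one}), the rate-weighted increments of $F$ sum to
$-\theta_A(F_u^*+F_v^*-2F)$. Those of $F_p$ are the terms of (\ref{one})
for the sample with $p$ merged, except that the merged gamete coalesces at
twice the usual rate and does not mutate. They therefore sum to
$2\sum_s(F_{uvs}-F_p)-\theta_A(F_p^*-F_p)$. (If $u$ and $v$ differ at $A$,
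these increments and this expression are all zero.) Consequently,
\[
\dot\alpha_p=2\sum_s(F_{uvs}-F_p)-\theta_A(F_p+F_p^*-F_u^*-F_v^*)
=2\tilde\alpha_p+2\alpha_u+2\alpha_v-4\alpha_p,
\]
where we used $F_{uvs}-F_p=\alpha_{uvs}+\alpha_{us}+\alpha_{vs}$. The terms
of (\ref{expand}) indexed by $p$ alone thus total
\begin{multline*}
\dot\alpha_p\beta_p+\alpha_p\dot\beta_p+2\alpha_p\beta_p
+[4\alpha_p\beta_p-2(\alpha_u+\alpha_v)\beta_p-2\alpha_p(\beta_u+\beta_v)]\\
=2(\tilde\alpha_p\beta_p+\alpha_p\tilde\beta_p-\alpha_p\beta_p).
\end{multline*}
These terms give $2\sigma_2$.

\medskip\noindent\emph{Three members.}
Fix $t$, let $p,p'$ range over its three pairs, and put
$\bar\alpha=\sum_p\alpha_p$ and $\bar\beta=\sum_p\beta_p$. We have
$F_t-F_p=\alpha_t+\bar\alpha-\alpha_p$. For $p\ne p'$, we have
$\alpha_p^{p'}-\alpha_p=F_t-F_{p'}-\alpha_p=\alpha_t+\alpha_{p''}$, where
$p''$ is the third pair. The terms indexed by $t$ thus total
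\[
4\sum_p(\alpha_t+\alpha_p)(\beta_t+\beta_p)
-2\sum_p(\alpha_t+\bar\alpha-\alpha_p)(\beta_t+\bar\beta-\beta_p)
+2\Bigl(\bar\alpha\bar\beta-\sum_p\alpha_p\beta_p\Bigr),
\]
which equals $6\alpha_t\beta_t$. These terms give $3\sigma_3$, and
(\ref{Mq1}) follows.\qed

\section*{Appendix: $\sigma(\ba,\bb,\bc)$ in terms of multiplicities}

Here we multiply out (\ref{sigma}) for comparison with the Appendix of
\citet{JS10}. As there, $Q^A$, $Q_i^A$ and $Q_{ik}^A$ stand for $q^A(\bx)$,
$q^A(\bx-\be_i)$ and $q^A(\bx-\be_i-\be_k)$, and similarly at $B$. Put
$m=a+c$, $m'=b+c$ and
\begin{gather*}
P_{i\cdot}=\tbinom{c_{i\cdot}}2,\qquad
P_{\cdot j}=\tbinom{c_{\cdot j}}2,\qquad
P_{ij}=\tbinom{c_{ij}}2,\qquad
N_{ij}=c_{ij}(c_{i\cdot}-1)(c_{\cdot j}-1),\\
\xi_i=x_i-1-\tfrac{\theta_A}2\delta_{x_i,1},\qquad
\eta_j=y_j-1-\tfrac{\theta_B}2\delta_{y_j,1},\qquad
\zeta_i=x_i-2-\tfrac{\theta_A}2\delta_{x_i,2}.
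\end{gather*}
If $u$ and $v$ carry alleles $i$ and $k$ at $A$, then
\begin{align*}
\alpha_u&=(x_i-1)Q_i^A-(m-1)Q^A,\qquad
\alpha_{uv}=\delta_{i,k}Q_i^A-Q^A,\\
\tilde\alpha_{uv}&=\delta_{i,k}\bigl[\zeta_iQ_{ii}^A
-(m-4+\tfrac{\theta_A}2)Q_i^A\bigr]-\xi_iQ_i^A-\xi_kQ_k^A+2(m-2)Q^A.
\end{align*}
Two counts within $S$ are needed for $\sigma_3$ and $\sigma_4$. A pair
sharing allele $i$ at $A$ meets $2c_{i\cdot}-3$ such pairs, itself
included. There are $N_{ij}-2P_{ij}$ ways to choose a pair sharing $i$ at
$A$ and a pair sharing $j$ at $B$ with exactly one gamete in common. The
coefficients contributed by $\sigma_1;\sigma_2;\sigma_3;\sigma_4$, in that
order, are then
\begin{align*}
Q^AQ^B:\quad&2c(m-1)(m'-1);\quad -(2m+2m'-7)\tbinom c2;\quad
8\tbinom c3;\quad 3\tbinom c4,\\[3pt]
Q_i^AQ^B:\quad&{-2}c_{i\cdot}(x_i-1)(m'-1);\quad
(m+2m'-7+\tfrac{\theta_A}2)P_{i\cdot}+(c-1)c_{i\cdot}\xi_i;\\
&{-4}(c-2)P_{i\cdot};\quad -\tbinom{c-2}2P_{i\cdot},\\[3pt]
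Q_{ii}^AQ^B:\quad&0;\quad -\zeta_iP_{i\cdot};\quad
4\tbinom{c_{i\cdot}}3;\quad -\tfrac12(2c_{i\cdot}-3)P_{i\cdot},\\[3pt]
Q_i^AQ_j^B:\quad&2c_{ij}(x_i-1)(y_j-1);\\
&{-(m+m'-7+\tfrac{\theta_A+\theta_B}2)}P_{ij}
-c_{ij}(c_{\cdot j}-1)\xi_i-c_{ij}(c_{i\cdot}-1)\eta_j;\\
&2(c-4)P_{ij}+2N_{ij};\quad
P_{i\cdot}P_{\cdot j}+\bigl[\tbinom{c-2}2+1\bigr]P_{ij}-N_{ij},\\[3pt]
Q_{ii}^AQ_j^B:\quad&0;\quad \zeta_iP_{ij};\quad
-2(c_{i\cdot}-2)P_{ij};\quad (2c_{i\cdot}-3)P_{ij},\\[3pt]
Q_{ii}^AQ_{jj}^B:\quad&0;\quad 0;\quad 2\tbinom{c_{ij}}3;\quad
-\tfrac12(2c_{ij}-3)P_{ij}.
\end{align*}
In addition, $\sigma_4$ contains the unrestricted sums involving $k$ in the
next two displays; the entries above remove the overlapping pairs from
those sums. The remaining terms follow by exchanging the loci. Adding up,
we obtain
\begin{align*}
\sigma={}&T^A+T^B
+\Bigl[2abc+c(c-1)\Bigl(a+b+\frac{3c^2+17c-10}{24}\Bigr)\Bigr]Q^AQ^B\\
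&+\sum_{i,j}\Bigl[\frac{(c-2)(c-3)-2a-2b-\theta_A-\theta_B}2P_{ij}
+P_{i\cdot}P_{\cdot j}+N_{ij}+2a_ib_jc_{ij}\Bigr]Q_i^AQ_j^B\\
&+\frac12\sum_{i,j,k,l}P_{ij}P_{kl}Q_{ik}^AQ_{jl}^B
-\frac16\sum_{i,j}(2c_{ij}-1)P_{ij}Q_{ii}^AQ_{jj}^B,
\end{align*}
where $T^B$ is obtained by exchanging the loci in
\begin{align*}
T^A={}&\sum_i\Bigl[\frac{\theta_A-c(c-3)+2a+4b-4}2P_{i\cdot}
-(2b+c-1)c_{i\cdot}(x_i-1)\\
&\hspace{6cm}-\frac{\theta_A}2(c-1)c_{i\cdot}\delta_{x_i,1}\Bigr]Q_i^AQ^B\\
&+\sum_i\Bigl[\frac{\theta_A}2\delta_{x_i,2}
+\frac{5-6a_i-4c_{i\cdot}}6\Bigr]P_{i\cdot}Q_{ii}^AQ^B
+\frac12\sum_{i,k}P_{i\cdot}P_{k\cdot}Q_{ik}^AQ^B\\
&+\sum_{i,j}\Bigl[a_i+\frac{\theta_A}2\delta_{x_i,1}\Bigr]
c_{ij}(c_{\cdot j}-1)Q_i^AQ_j^B\\
&+\sum_{i,j}\Bigl[x_i-1-\frac{\theta_A}2\delta_{x_i,2}\Bigr]
P_{ij}Q_{ii}^AQ_j^B-\sum_{i,j,k}P_{ij}P_{k\cdot}Q_{ik}^AQ_j^B.
\end{align*}

This is the expression printed by \citet{JS10}, except that they have
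$\delta_{c_{i\cdot},2}$ and $\delta_{c_{\cdot j},2}$ where we have
$\delta_{a_i+c_{i\cdot},2}$ and $\delta_{b_j+c_{\cdot j},2}$. The two
versions agree when $a=b=0$.

A small case shows that the change is needed. Take $K=L=1$ and
$\theta_A=\theta_B=1$, so that $q_1(0,0,2)=1/4$ and $q_1(1,0,2)=1/12$. The
terms of order $1/\rho$ in (\ref{golding}) give
\begin{align*}
q_2(2,1,1)-q_2(3,2,0)&=4q_1(1,0,2)=\tfrac13,\\
2[q_2(1,0,2)-q_2(2,1,1)]&=4q_1(0,0,2)-11q_1(1,0,2)=\tfrac1{12}.
\end{align*}
Hence $\sigma(1,0,2)=3/8$, in agreement with (\ref{sigma}), whereas the
printed expression gives $1/8$.

\begin{thebibliography}{9}

\bibitem[Alberti(2023)]{alberti}
\textsc{Alberti, F.} (2023). Asymptotic sampling distributions made easy:
Loose linkage in the ancestral recombination graph. arXiv:2301.07394.

\bibitem[Bhaskar and Song(2012)]{BS}
\textsc{Bhaskar, A.} and \textsc{Song, Y. S.} (2012). Closed-form
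asymptotic sampling distributions under the coalescent with recombination
for an arbitrary number of loci. \emph{Adv. in Appl. Probab.} \textbf{44}
391--407.

\bibitem[Ethier and Griffiths(1990)]{EG}
\textsc{Ethier, S. N.} and \textsc{Griffiths, R. C.} (1990). On the
two-locus sampling distribution. \emph{J. Math. Biol.} \textbf{29}
131--159.

\bibitem[Ewens(1972)]{ewens}
\textsc{Ewens, W. J.} (1972). The sampling theory of selectively neutral
alleles. \emph{Theor. Popul. Biol.} \textbf{3} 87--112.

\bibitem[Golding(1984)]{golding}
\textsc{Golding, G. B.} (1984). The sampling distribution of linkage
disequilibrium. \emph{Genetics} \textbf{108} 257--274.

\bibitem[Jenkins, Fearnhead and Song(2015)]{JFS}
\textsc{Jenkins, P. A.}, \textsc{Fearnhead, P.} and \textsc{Song, Y. S.}
(2015). Tractable diffusion and coalescent processes for weakly correlated
loci. \emph{Electron. J. Probab.} \textbf{20} 1--25.

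\bibitem[Jenkins and Song(2010)]{JS10}
\textsc{Jenkins, P. A.} and \textsc{Song, Y. S.} (2010). An asymptotic
sampling formula for the coalescent with recombination. \emph{Ann. Appl.
Probab.} \textbf{20} 1005--1028. arXiv:1010.3112.

\bibitem[Jenkins and Song(2012)]{JS12}
\textsc{Jenkins, P. A.} and \textsc{Song, Y. S.} (2012). Pad\'e
approximants and exact two-locus sampling distributions. \emph{Ann. Appl.
Probab.} \textbf{22} 576--607.

\bibitem[Kurtz(1973)]{kurtz}
\textsc{Kurtz, T. G.} (1973). A limit theorem for perturbed operator
semigroups with applications to random evolutions. \emph{J. Funct. Anal.}
\textbf{12} 55--67.

\end{thebibliography}
\end{document}
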